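\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\LARGE An exact long-wavelength law for the cosmological power deficit from primordial quantum nonequilibrium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

In pilot-wave theory, incomplete relaxation to the Born rule multiplies the primordial spectrum by a factor $\xi(k)$. Simulations of $\xi(k)$ have been fitted by an inverse tangent, which has been proposed as a robust signature of quantum relaxation. In this paper we derive the long-wavelength form of the deficit from the equations of motion. For superpositions with random phases we prove that
\[
\xi(k)=\xi_0+A\,(k\ell)^2\ln(1/k\ell)+O(k^2)\qquad(k\to0),
\]
with explicit formulas for $\xi_0$, $A$ and $\ell$. The logarithm comes from the nodes of the wave function. The law holds for smooth initial distributions with Gaussian decay and for general expansion histories, including inflation of unlimited duration. It covers equally weighted square superpositions of at least $36$ states, and any finite number of states if the ground-state amplitude has a smooth distribution, however narrow. For the remaining equally weighted cases we prove that $\xi'(0)=0$. An inverse tangent is therefore not the true shape of the deficit at the largest scales.

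\section{Introduction}

The cosmic microwave background (CMB) records the statistics of quantum fields at very early times, and so can be used to test the Born rule \cite{AV10}. In de Broglie-Bohm pilot-wave theory \cite{B52} this rule describes an equilibrium, which other distributions may approach dynamically \cite{AV91}. On expanding space the approach is inhibited at long wavelengths \cite{AV08,CV13}. An initially narrow distribution can then leave a large-scale power deficit, of the kind suggested by the \textit{Planck} data \cite{Planck}.

What is known about the shape of the deficit function $\xi(k)$ comes from simulations. Colin and Valentini found an approximate inverse tangent for a radiation-dominated era \cite{CV15}. They later found the same shape for two further initial distributions, and after adding a short inflationary phase \cite{CV16}. All of these runs used equally weighted superpositions. General weights and very narrow initial distributions were left open. The inverse tangent has since been compared with CMB data, with an adjustable power of $k$ in its argument \cite{VPV19}, and it remains the standard prediction of the scenario \cite{AV24}. To our knowledge the analytical results go no further than a bound on displacements \cite{AV08} and a reduction to a standard oscillator, which shows that modes freeze as $k\to0$ \cite{CV13}.

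In this paper we determine how $\xi(k)$ departs from its frozen value. We prove that it does so as $k^2\ln(1/k)$, and that this form is robust under changes in (i) the initial distribution, (ii) the weights of the superposition, and (iii) the expansion history.

The origin of the logarithm is simple. Time reversal removes the term linear in $k$. The quadratic term would involve the mean square velocity, but this diverges logarithmically at nodes. Such divergences are familiar for random point vortices \cite{CS00} and for phase gradients of random waves \cite{DHC08}. The main work is to control the trajectories that pass close to nodes, including nearly degenerate nodes, since a direct estimate of their contribution is larger than the term we seek. We use the parametrisation of trajectories as integral curves of the current \cite{TT05}, and averaging over the rotation about a node, which was applied to pilot-wave trajectories in ref. \cite{EKC07}.

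\section{Quantum relaxation on expanding space}

An unentangled mode $\mathbf{k}$ of a free massless field on flat expanding space has two real amplitudes $q=(q_1,q_2)$, governed by \cite{AV08,CV13}
\begin{equation}
i\frac{\partial\psi}{\partial t}=\left(-\frac{\nabla^2}{2a^3}+\frac12ak^2|q|^2\right)\psi ,\qquad \dot q=\frac1{a^3}\operatorname{Im}\frac{\nabla\psi}{\psi}.
\end{equation}
Let $D^2$ and $\Delta^2$ be the variances, summed over both components, of the actual distribution $\rho$ and of the Born distribution. Following refs. \cite{CV15,CV16} we set
\begin{equation}
\xi(k)=\langle D^2\rangle/\langle\Delta^2\rangle ,
\end{equation}
where brackets denote an average over a mixture of wave functions. The fit proposed there is
\begin{equation}
\xi(k)=\tan^{-1}(c_1k/\pi+c_2)-\pi/2+c_3 . \label{atan}
\end{equation}

We use the known reduction to a standard oscillator \cite{LR69,CV13}. Let $f=|f|e^{i\Theta}$ solve
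\begin{equation}
\frac{d}{dt}(a^3\dot f)+ak^2f=0,\qquad f(t_i)=1,\qquad \dot f(t_i)=ik/a_i , \label{mode}
\end{equation}
with $\Theta(t_i)=0$. For any $a(t)$, the variable $\sqrt k\,a_iq/|f|$ follows a pilot-wave trajectory of the oscillator of unit mass and frequency, with $\Theta$ playing the role of time. The rescaling cancels in $\xi$. As in the simulations, we take the same initial conditions for every $k$ in the rescaled variable. Then
\begin{equation}
\xi(k)=\Xi(\Theta(k)) \label{master}
\end{equation}
for a single function $\Xi$ that is independent of the cosmology.

From now on $q$ is the rescaled variable and $s$ is oscillator time. Up to normalisation and an overall phase,
\begin{equation}
\psi=e^{-|q|^2/2}P,\qquad P=\sum_nc_n(s)h_n(q),\qquad c_n(s)=c_ne^{-i(n_1+n_2)s}.
\end{equation}
Here $h_n=h_{n_1}(q_1)h_{n_2}(q_2)$ are the orthonormal Hermite polynomials, with $h_0=1$. The velocity is $v=\operatorname{Im}(\nabla P/P)$. Almost all trajectories exist for all $s$, and they preserve the Born distribution \cite{TT05}. We make three assumptions.

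\begin{enumerate}
\item[(A1)] The initial density $\rho_0$ is the same for all members of the mixture. The function $e^{|q|^2}\rho_0$ is smooth, and it and each of its derivatives grow at most polynomially. We write $\bar q$ for the mean of $\rho_0$.

\item[(A2)] The coefficients $c=(c_n)$ belong to a fixed finite set of states, and $|c|$ is bounded above and away from zero. Given the moduli, the phases are independent and uniform. We write $\nu$ for the law of $c$.

\item[(A3)] For each $q$ there is a probability measure $\nu_q$ on $\mathbb C^2$ such that, for each $\alpha\in\{1,c_n,c_n^*\}$ and all test functions $\Phi$,
\[
\langle\alpha\,\Phi(P,\nabla P)\rangle=\int\Phi(Z,W)\,\varpi_\alpha(Z,W)\,d^2Z\,\nu_q(dW).
\]
The density $\varpi_\alpha$ is $C^2$ in $Z$, and it and its first two $Z$-derivatives are bounded by a polynomial in $|q|$.
\end{enumerate}

Assumption (A1) includes the three distributions of ref. \cite{CV16}, as well as arbitrarily narrow Gaussians. By (A2), $\nu$ is invariant under time evolution and under complex conjugation. In particular $\langle\Delta^2\rangle$ is constant. Assumption (A3) allows us to define
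\begin{equation}
\kappa(q)=\frac\pi2\left\langle\delta^{(2)}(P)\,|\nabla P|^2\right\rangle=\frac\pi2\int|W|^2\varpi_1(0,W)\,\nu_q(dW). \label{kappa}
\end{equation}
This is a weighted density of nodes, of the type studied in ref. \cite{BD00}.

\medskip\noindent\textbf{Theorem 1.} \textit{Under (A1)--(A3), as $\Theta\to0^+$,}
\begin{equation}
\Xi(\Theta)=\xi_0+A\,\Theta^2\ln(1/\Theta)+O(\Theta^2), \label{law}
\end{equation}
\textit{where}
\begin{equation}
\xi_0=\frac{1}{\langle\Delta^2\rangle}\int\rho_0|q-\bar q|^2dq,\qquad A=-\frac1{2\langle\Delta^2\rangle}\int\kappa\,(q-\bar q)\cdot\nabla\rho_0\,dq. \label{A}
\end{equation}

\noindent\textbf{Theorem 2.} \textit{Given (A2), assumption (A3) holds in each of the following cases.}
\begin{enumerate}
\item[(a)] \textit{Conditionally on the other coefficients, $c_{00}$ has a $C^2$ density on $\mathbb C$, uniformly bounded together with its first two derivatives.}
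\item[(b)] \textit{The moduli are fixed, and are nonzero for $0\le n_1,n_2\le5$.}
\end{enumerate}

\noindent\textbf{Theorem 3.} \textit{Assume (A1) and (A2) only, with fixed moduli such that $c_{00}$ and at least one other coefficient are nonzero. Then $\Xi(\Theta)=\xi_0+o(\Theta)$.}

\medskip
Case (b) includes equal weights on the $M=N^2$ states $0\le n_1,n_2<N$ whenever $M\ge36$. Case (a) includes any $M$ and any weights, once $|c_{00}|$ is smoothly spread over an arbitrarily short interval of positive values. We prove these results in Section 3 and evaluate $\Theta(k)$ in Section 4.

\section{Quantum relaxation for general initial nonequilibria}

Let $d$ be the largest degree occurring in $P$, and put $\Lambda=(1+|q|^2)^{d/2}$. On the space of pairs $z=(q,c)$ define
\[
\zeta=P/\Lambda,\qquad p=\nabla P/\Lambda,\qquad w=|\zeta|^2,\qquad j=\operatorname{Im}(\zeta^*p).
\]
These functions and their derivatives are bounded, and $v=j/w$. Let $\partial_s$ act on $c$ through the Schr\"odinger evolution. We consider the two vector fields
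\[
L=\partial_s+v\cdot\nabla,\qquad V=wL=w\,\partial_s+j\cdot\nabla .
\]
The first generates the physical motion $z(s)$. The second is smooth and bounded, and generates the same curves $z_\tau$ with $ds=w\,d\tau$. By the continuity equation, $V$ preserves the finite measure
\[
d\lambda=e^{-|q|^2}\Lambda^2\,dq\,d\nu ,
\]
while $L$ preserves $d\mu=w\,d\lambda$. Complex conjugation of $c$ preserves both measures and reverses both flows.

Write $r=e^{|q|^2}\rho_0/\Lambda^2$ and $g=|q-\bar q|^2$. Then
\begin{equation}
\langle D^2\rangle=F(\Theta)-\left\langle\left|\int\rho_0\,[q(\Theta)-q]\,dq\right|^2\right\rangle,\qquad F(\Theta)=\int r\,g(z(\Theta))\,d\lambda . \label{split}
\end{equation}

Below, $O(\cdot)$ and $\lesssim$ hide constants independent of $\Theta$, $\tau$ and $z$, and $\asymp$ means $\lesssim$ in both directions. The one exception is that factors involving $r$, $g$ or $\varpi_\alpha$ may contribute a polynomial in $|q|$. This is harmless, because $\lambda$ has a Gaussian weight.

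\subsection{Time reversal and the slope at the origin}

We need the Carbery--Wright inequality \cite{CW01}: if a real polynomial $R$ of degree at most $d$ has unit Gaussian $L^2$ norm, then $\{|R|<x\}$ has Gaussian measure at most $C_dx^{1/d}$. Fix a large constant $C$ and put $\gamma(q)=(1+|q|)^Ce^{-|q|^2}$. It follows that, for small enough $\beta>0$,
\begin{equation}
\int\gamma\,|R|^{-\beta}dq\lesssim1 \label{CW}
\end{equation}
uniformly over real or complex polynomials of bounded degree whose norm is bounded below.

Define $Y(c)=\int\gamma\,|P|^{-1}dq$. If $\langle Y\rangle<\infty$, then $r/w\in L^{3/2}(\mu)$ and $Lg\in L^3(\mu)$. Hence
\[
F'(\Theta)=\int\frac rw\,(Lg)(z(\Theta))\,d\mu
\]
exists and is continuous. Conjugation shows that $F$ is even, so $F(\Theta)-F(0)=o(\Theta)$.

The same argument applies with $r$ replaced by $r(q-\bar q)_i$ and $g$ by $q_i$. By the Cauchy--Schwarz inequality, the last term of $\langle D^2\rangle$ in (\ref{split}) is at most
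\[
\int r\,|q(\Theta)-q|^2d\lambda=F(\Theta)-F(0)-2\int r\,(q-\bar q)\cdot[q(\Theta)-q]\,d\lambda=o(\Theta).
\]

To prove Theorem 3 it remains to check that $\langle Y\rangle<\infty$. Write $P=c_{00}+R$. The average of $1/|P|$ over the phase of $c_{00}$ has only a logarithmic singularity, at $|R|=|c_{00}|$. It is therefore bounded by a constant times
\[
1+(1+|R|)^\beta\,\bigl||R|^2-|c_{00}|^2\bigr|^{-\beta}.
\]
The polynomial $|R|^2-|c_{00}|^2$ has norm bounded below, because its part of top degree does. So (\ref{CW}) applies, and Theorem 3 follows.

We now assume (A3), which gives a better bound on the last term in (\ref{split}). By Cauchy--Schwarz and (\ref{CW}), $Y^2\lesssim\int\gamma|P|^{\beta-2}dq$. This has finite mean, since $\varpi_1$ is bounded. At fixed $c$, H\"older's inequality with exponents $3/2$ and $3$ for the Born measure gives
\[
\int\rho_0\,|q(\Theta)-q|\,dq\lesssim\int_0^\Theta Y(c)^{2/3}\,Y(c(s))^{1/3}ds .
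\]
The last term in (\ref{split}) is therefore $O(\Theta^2)$, and it suffices to expand $F$.

Put $u=Vg=2(q-\bar q)\cdot j$. Let $T(z,\tau)=\int_0^\tau w(z_\sigma)\,d\sigma$ be the elapsed oscillator time. Then
\begin{equation}
F(\Theta)-F(0)=\int_0^\infty S(\tau)\,d\tau,\qquad S(\tau)=\int r(z)\,u(z_\tau)\,\mathbf 1[T(z,\tau)<\Theta]\,d\lambda . \label{S}
\end{equation}
The double integral converges absolutely, by the H\"older bound used for $F'$. Conjugation changes the sign of $u$. Conjugating, and then shifting $z$ along the flow, we obtain
\begin{equation}
S(\tau)=-\int u(z)\,r(z_\tau)\,\mathbf 1[T(z,\tau)<\Theta]\,d\lambda . \label{end}
\end{equation}
Averaging the two expressions and shifting to the midpoint gives
\begin{equation}
S(\tau)=\frac12\int G\,\mathbf 1[T_{\rm mid}<\Theta]\,d\lambda, \label{mid}
\end{equation}
where $G=r(z_{-\tau/2})u(z_{\tau/2})-r(z_{\tau/2})u(z_{-\tau/2})$ and $T_{\rm mid}=T(z_{-\tau/2},\tau)$.

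We fix a small constant $\tau_0$, and then a small constant $\eta$. We shall treat in turn the ranges $\tau\le\tau_0$, $\tau_0\le\tau\le\eta^2/\Theta$ and $\tau\ge\eta^2/\Theta$. Throughout,
\[
\varepsilon=\Theta/\tau .
\]

By `area' we mean area in the $\zeta$-plane at fixed $q$ and $p$. Assumption (A3) converts bounds on area into bounds on $\lambda$-measure. It also gives the following \textit{parity rule}. Suppose a region of the $\zeta$-plane is symmetric under $\zeta\to-\zeta$ and lies in $|\zeta|\lesssim\sqrt\varepsilon$. Suppose that the region and a real-linear form in $\zeta$ both depend only on $(q,p)$. Then the integral of the form over the region is $O(\varepsilon)$ times the area, because only the variation of $\varpi_1$ contributes.

\subsection{Origin of the logarithm}

Let $\tau\le\tau_0$. Since $|G|\lesssim\tau$, the range $\tau\le\Theta$ contributes $O(\Theta^2)$. We may therefore take $\varepsilon\le1$.

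We have $V\zeta=p\cdot j+O(w)$, while $Vq$ and $Vp$ are $O(|\zeta|)$. To first order in $\zeta$, the motion is thus linear with coefficients depending only on $p$. Both $T_{\rm mid}$ and $G$ are odd in $\tau$, so Taylor's formula gives
\[
T_{\rm mid}=\tau\left[w+\tau^2Q_2+O(\tau^2|\zeta|^3)\right],\qquad G=\tau\left[G_1+\tau^2G_3+O(\tau^2w)\right].
\]
Here $G_1=rVu-uVr$. The term $Q_2$ is a quadratic form and $G_3$ is a linear form in $\zeta$, with coefficients depending only on $q$, $p$ and $\tau$. Likewise $G_1$ is such a linear form plus $O(w)$.

For small $\tau_0$, the set $\{T_{\rm mid}<\Theta\}$ differs from the ellipse $\{w+\tau^2Q_2<\varepsilon\}$ within a band of area $O(\tau^2\varepsilon^{3/2})$. On this band $G=O(\tau\sqrt\varepsilon)$. On the ellipse, the $\tau^3$ terms of $G$ contribute $O(\tau^3\varepsilon^2)$ by the parity rule. The ellipse differs from the disc $\{w<\varepsilon\}$ by a symmetric region of area $O(\tau^2\varepsilon)$, to which the parity rule again applies. Hence
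\begin{equation}
S(\tau)=\frac\tau2\int G_1\,\mathbf 1[w<\varepsilon]\,d\lambda+O(\tau^3\varepsilon^2). \label{S1}
\end{equation}

Now $G_1$ is a polynomial in $\zeta$, $p$ and their conjugates, and it vanishes at $\zeta=0$. Its coefficients are functions of $q$ multiplied by $1$, $c_n$ or $c_n^*$. We expand the densities $\varpi_\alpha$ about $\zeta=0$ and integrate over $\arg\zeta$. For some constant $I$, and any bounded $\Phi$ supported in $[0,1]$, this gives
\begin{equation}
\int G_1\Phi(w)\,d\lambda=\int\Phi(w)\left[2Iw+O(w^{3/2})\right]dw . \label{radial}
\end{equation}
Thus $S=I\Theta^2/2\tau+O(\Theta^2\tau+\Theta^{5/2}\tau^{-3/2})$, and
\begin{equation}
\int_0^{\tau_0}S\,d\tau=\frac I2\,\Theta^2\ln(1/\Theta)+O(\Theta^2). \label{log}
\end{equation}

To find $I$ we take $\Phi=\Psi'$ in (\ref{radial}). Here $\Psi(w)=\varepsilon\Psi_1(w/\varepsilon)$, where $\Psi_1$ is smooth, has compact support in $(0,1)$ and has nonzero integral. Using $u=wLg$, one checks that
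\[
G_1\Psi'=V(r\Psi Lg)-(w\Psi)'\,Lg\,Vr+r\,\Omega\,L^2g,\qquad\Omega=w^2\Psi'-w\Psi .
\]
The first term integrates to zero. In the second, $Lg\,Vr$ is homogeneous of degree zero in $\zeta$, and $\int(w\Psi)'dw=0$. So this term contributes $O(\varepsilon^{5/2})$.

For the third term we use the fact that $v$ is locally a gradient, which gives
\[
L^2g=2|v|^2+(q-\bar q)\cdot\left(2\partial_sv+\nabla|v|^2\right).
\]
Integrating by parts in $q$ and along $\partial_s$, we find
\begin{align*}
\int r\,\Omega\,L^2g\,d\lambda={}&-\left\langle\int\Omega\,|v|^2\,(q-\bar q)\cdot\nabla\rho_0\,dq\right\rangle\\
&-\left\langle\int\rho_0\,\Omega'\,(q-\bar q)\cdot\left(|v|^2\nabla w+2v\,\partial_sw\right)dq\right\rangle .
\end{align*}
In the last line we again expand the densities $\varpi_\alpha$. The term of degree $-1$ in $\zeta$ is odd and drops out. The terms of degree zero drop out because $\int\Omega'dw=0$. The remainder is $O(\varepsilon^{5/2})$.

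In the first line, the average of $|v|^2$ over $\arg\zeta$ is $|p|^2/2w$. That line therefore equals
\[
-\left(\int\frac{\Omega}{w}\,dw\right)\int\kappa\,(q-\bar q)\cdot\nabla\rho_0\,dq+O(\varepsilon^{5/2}).
\]
Finally, $\int(\Omega/w)\,dw=2\int w\Psi'dw$ is a nonzero multiple of $\varepsilon^2$. Comparing with (\ref{radial}) as $\varepsilon\to0$, we conclude that
\begin{equation}
I=-\int\kappa\,(q-\bar q)\cdot\nabla\rho_0\,dq . \label{I}
\end{equation}

\subsection{Trajectories close to nodes}

We now show that the range $\tau_0\le\tau\le\eta^2/\Theta$ contributes $O(\Theta^2)$. We use the form (\ref{end}).

Since $|Vw|\lesssim w$, the condition $T<\Theta$ implies that $w\lesssim\Theta$ initially. This bound persists for as long as $T\le4\Theta$. On such a path
\[
|\Delta q|\lesssim\sqrt{\Theta\tau}\,\sup|p|,\qquad|\Delta p|\lesssim|\Delta q|+\Theta,
\]
where $\Delta$ denotes the change from the initial value. For small $\eta$ it follows that $|\Delta p|\lesssim\eta|p|+\Theta$.

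By a rotation of axes and a constant change of phase, we may write the initial data as
\[
p=(b,ib'),\quad b\ge|b'|,\qquad\zeta=x+iy,\qquad j=(-by,\,b'x).
\]
Put $J=\operatorname{Im}(p_1^*p_2)$, which initially equals $bb'$.

\medskip\noindent\textit{Small gradients.} Suppose that $b\le\sqrt\Theta$. Then $|V\zeta|\lesssim(\Theta+|\zeta|)|\zeta|$ along the path, and $\int(\Theta+|\zeta|)\,d\sigma\lesssim1$. So $|\zeta|$ varies only by a bounded factor, and $T<\Theta$ forces $w\lesssim\varepsilon$. The contribution to $S$ is $O(\sqrt\Theta\,\varepsilon^{3/2})=O(\Theta^2\tau^{-3/2})$, whose integral over $\tau$ is $O(\Theta^2)$.

\medskip
From now on $b>\sqrt\Theta$. Then $|p|\asymp b$ and $|\zeta|\lesssim b$ along the path, and direct differentiation gives
\begin{equation}
V\zeta=p\cdot j+O(w),\qquad Vj=Jj^\perp+O(bw),\qquad j^\perp=(-j_2,j_1). \label{eqs}
\end{equation}
In particular $|j|$ changes by $O(bΘ)$.

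Let hats denote the solution obtained by freezing $p$ and dropping the error terms. The current $\hat\jmath$ rotates uniformly at the rate $J$, and
\[
\hat\zeta=\left(x\cos J\sigma-b^2y\,\frac{\sin J\sigma}J\right)+i\left(y\cos J\sigma+b'^2x\,\frac{\sin J\sigma}J\right).
\]
Define
\[
m=\min(\tau,1/|J|),\qquad\chi=1+mb^2,\qquad Q=\int_0^\tau|\hat\zeta|^2d\sigma .
\]
For real $x_1,x_2$, rescaling $\sigma$ shows that
\[
\int_0^\tau\left(x_1\cos J\sigma+x_2\,\frac{\sin J\sigma}J\right)^2d\sigma\asymp\tau(x_1^2+m^2x_2^2),
\]
uniformly in $J$ and $\tau$. Since $mb'^2\le1$ and $|b'|\chi\le2b$, it follows that
\begin{equation}
Q\asymp\tau(x^2+\chi^2y^2),\qquad|j|\lesssim b\sqrt\varepsilon/\chi\quad\text{if }Q\le4\Theta . \label{Q}
\end{equation}
The ellipse $\{Q<\Theta\}$ has area $\asymp\varepsilon/\chi$. Nearly degenerate nodes correspond to large $\chi$.

\medskip\noindent\textbf{Lemma 1.} \textit{Suppose that $w\lesssim\Theta$ initially and that $\chi\sqrt{\Theta\tau}\le\eta$. If either $T$ or $Q$ is less than $\Theta$, then neither exceeds $4\Theta$. Moreover, with $K=\Theta+\sup|\Delta q|$,}
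\[
K\lesssim\Theta+mb\sqrt\varepsilon/\chi,\qquad|j-\hat\jmath|\lesssim b\Theta,\qquad|\sqrt T-\sqrt Q|\lesssim\chi\Theta\sqrt\tau .
\]

\noindent\textit{Proof.} Assume first that $T,Q\le4\Theta$. By (\ref{eqs}), (\ref{Q}) and the identity $\Theta=\sqrt\varepsilon\sqrt{\Theta\tau}$, we have $|j|\lesssim b\sqrt\varepsilon/\chi$ on the whole path. Also $|\Delta J|\lesssim bK$. So $j-\hat\jmath$ obeys the frozen rotation with a forcing term $E$, where
\[
\int_0^\tau|E|\,d\sigma\lesssim b\left(\Theta+Kb\sqrt{\Theta\tau}/\chi\right).
\]
The integral of a unit vector rotating at the rate $J$ has length at most $2m$. Therefore
\[
|j-\hat\jmath|\le\int|E|,\qquad|\Delta q-\Delta\hat q|\le2m\int|E|,\qquad|\Delta\hat q|\lesssim mb\sqrt\varepsilon/\chi .
\]
Using $mb^2\le\chi$, we obtain $K\lesssim\Theta+mb\sqrt\varepsilon/\chi+K\sqrt{\Theta\tau}$. The last term can be absorbed, which proves the bound on $K$. Substituting back gives $Kb\sqrt{\Theta\tau}/\chi\lesssim\Theta$, and so $\int|E|\lesssim b\Theta$. Then
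\[
\zeta-\hat\zeta=p(0)\cdot(\Delta q-\Delta\hat q)+\int\Delta p\cdot j\,d\sigma+O(\Theta)=O(\chi\Theta).
\]
The triangle inequality in $L^2(0,\tau)$ gives the last estimate.

Now suppose that the larger of $T$ and $Q$ first reached $4\Theta$ at some $\sigma\le\tau$. The estimate just proved, applied at $\sigma$, would give $\sqrt\Theta\le|\sqrt T-\sqrt Q|\lesssim\eta\sqrt\Theta$. This is false for small $\eta$. $\square$

\medskip
Lemma 1 alone would leave an error of the same order as (\ref{log}). For nondegenerate nodes we improve it by averaging.

\medskip\noindent\textbf{Lemma 2.} \textit{In the setting of Lemma 1, let $\tau\ge1$ and $|J|\ge1/\tau$. Then $|T-Q|\lesssim|J|^{-l}\Theta\sqrt\varepsilon$ for a fixed positive integer $l$.}

\medskip\noindent\textit{Proof.} Let $O_J$ allow a fixed power of $1/|J|$ in the constant. By Lemma 1, $|\Delta J|\lesssim\sqrt\varepsilon\le\eta|J|$, so $J$ stays comparable to its initial value. Also $\Delta p=O_J(\sqrt\varepsilon)$.

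We can eliminate $\zeta=(j_2p_1-j_1p_2)/J$ and regard $j$ as a complex number. Then $Vj$ is the sum of $iJj$, a quadratic form in $j$, and $O_J(\varepsilon^{3/2})$. Hence $V|j|^2$ is a cubic form plus $O_J(\varepsilon^2)$.

The coefficients of this form have $V$-derivatives $O_J(\sqrt\varepsilon)$, and each cubic monomial rotates at one of the nonzero rates $\pm J$, $\pm3J$. So the cubic form is $V$ of another cubic form, up to $O_J(\varepsilon^2)$. Integrating, we obtain
\[
|j|^2=|j(0)|^2+O_J(\varepsilon^{3/2}+\varepsilon^2\tau)=|j(0)|^2+O_J(\varepsilon^{3/2}).
\]
Next write $w=W_0(p)|j|^2+\operatorname{Re}[W_2(p)j^2]$. Integrating the oscillating term in the same way gives
\[
T=W_0(p(0))\,|j(0)|^2\tau+\left[\operatorname{Re}\frac{W_2j^2}{2iJ}\right]_0^\tau+O_J(\varepsilon^{3/2}\tau).
\]
The frozen solution gives the same formula for $Q$, with no error. By Lemma 1 the endpoint terms differ by $O_J(\Theta\sqrt\varepsilon+\varepsilon^{3/2})$. Since $\varepsilon\le\varepsilon\tau=\Theta$, the result follows. $\square$

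\medskip\noindent\textit{The case $\chi\sqrt{\Theta\tau}\le\eta$.} We replace $T$ by $Q$ in (\ref{end}). By (\ref{Q}), an error $|T-Q|\le\delta\,\Theta$ affects a band of area $O(\delta\varepsilon/\chi)$. It changes $S$ by $O(\delta\,b\,\varepsilon^{3/2}/\chi^2)$.

Lemma 1 allows $\delta\asymp\chi\sqrt{\Theta\tau}$, and the change is then
\[
O\left(\frac{\Theta^2b}{\tau\chi}\right)=O\left(\frac{\Theta^2}{\tau\sqrt m}\right).
\]
This is $O(\Theta^2)$ for $\tau_0\le\tau\le1$. For $\tau\ge1$ and $|J|<\tau^{-1/(2l)}$ it is $O(\Theta^2\tau^{-1-1/(4l)})$. For $\tau\ge1$ and $|J|\ge\tau^{-1/(2l)}$ we use Lemma 2 instead, and the change is $O(|J|^{-l}\varepsilon^2)=O(\Theta^2\tau^{-3/2})$.

On the ellipse $\{Q<\Theta\}$, replacing $r(z_\tau)$ by $r(z)$ costs $O(Kb\,\varepsilon^{3/2}/\chi^2)=O(\varepsilon^2)$. What remains is the integral of a linear form, which is $O(\varepsilon^2)$ by the parity rule. All of these bounds integrate over $\tau$ to $O(\Theta^2)$.

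\medskip\noindent\textit{The case $\chi\sqrt{\Theta\tau}>\eta$.} Choose $\tau'<\tau$ with $\chi(\tau')\sqrt{\Theta\tau'}=\eta$. If $T<\Theta$, then Lemma 1 and (\ref{Q}), applied at $\tau'$, give $|j|\lesssim b\Theta$ initially. By (\ref{eqs}) this holds on the whole path.

Furthermore, $w\le2\varepsilon$ on at least half of $[0,\tau]$. Since the flow preserves $\lambda$, the measure of such initial points is at most twice that of the set
\[
\{w\le2\varepsilon,\ |j|\lesssim|p|\Theta,\ p\ne0\}.
\]
Polynomial weights may be included, because $|\Delta q|\lesssim1$. On this set $|x|\lesssim\sqrt\varepsilon$ and $|y|\lesssim\Theta$. Since $|u|\lesssim\Theta$, the contribution to $S$ is $O(\Theta^2\sqrt\varepsilon)$. Its integral up to $\tau=\eta^2/\Theta$ is $O(\Theta^2)$.

\subsection{The remaining trajectories}

Let $\tau_1=\eta^2/\Theta$ and $B=\{z:T(z,\tau_1)<\Theta\}$. By (A3), $\mu\{w<x\}\lesssim x^2$, and this remains true if $x$ on the left is multiplied by a polynomial in $|q|$. So $1/w$ and $r/w$ belong to weak $L^2(\mu)$, while $Lg$ belongs to weak $L^4(\mu)$. For any measurable set $B'$ it follows that
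\[
\int_{B'}\frac{d\mu}w\lesssim\mu(B')^{1/2},\qquad\left\|\mathbf 1_{B'}\frac rw\right\|_{3/2}\lesssim\mu(B')^{1/6},\qquad\|\mathbf 1_{B'}Lg\|_3\lesssim\mu(B')^{1/12}.
\]
On $B$ we have $\int_0^\Theta ds/w(z(s))>\tau_1$. Integrating over $B$ and using the invariance of $\mu$ gives $\tau_1\mu(B)\lesssim\Theta\mu(B)^{1/2}$. Thus $\mu(B)\lesssim\Theta^4$. By (\ref{S}) and H\"older's inequality,
\[
\int_{\tau_1}^\infty|S|\,d\tau\le\int_0^\Theta ds\int_B\frac rw\,|Lg(z(s))|\,d\mu\lesssim\Theta\,\mu(B)^{1/4}\lesssim\Theta^2 .
\]
Together with (\ref{log}), (\ref{I}) and Section 3.3, this proves Theorem 1.

\subsection{Robustness under changes in the quantum state}

We now prove Theorem 2. In case (a), $P=c_{00}+R$, where neither $R$ nor $\nabla P$ depends on $c_{00}$. Take $\nu_q$ to be the law of $\nabla P$. Then $\varpi_1$ is a conditional average of translates of the density of $c_{00}$. Each $\varpi_\alpha$ is a similar average with a weight that is bounded and at most linear in $Z$. The required bounds follow.

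In case (b), let $U_n=(h_n,\partial_1h_n,\partial_2h_n)\in\mathbb R^3$. The Fourier transform of the law of $(P,\nabla P)$ at $\omega\in\mathbb C^3$ is the product of Bessel functions
\[
\prod_nJ_0\bigl(|c_n|\,|\omega\cdot U_n|\bigr).
\]
A weight $c_n$ or $c_n^*$ replaces one $J_0$ by a bounded multiple of $J_1$. In every case the modulus is $\lesssim\prod_n(1+|\omega\cdot U_n|)^{-1/2}$.

Divide the states $0\le n_1,n_2\le5$ into nine $2\times2$ blocks. For the one-dimensional polynomials, the Christoffel--Darboux formula gives
\[
h_ih_{i+1}'-h_i'h_{i+1}=\sqrt{\frac2{i+1}}\,\sum_{i'\le i}h_{i'}^2\ \ge\ \sqrt{\frac2{i+1}} .
\]
In each block, the $4\times4$ matrix with rows $(U_n,\partial_1\partial_2h_n)$ is a tensor product of two such Wronskian matrices. Its determinant is therefore bounded below. Expanding along the last column shows that, at each $q$, three of the four $U_n$ form a basis whose inverse matrix is bounded by a polynomial in $|q|$.

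Keep these $27$ factors, and apply H\"older's inequality with exponent $9$ to the nine triples. Using each basis as coordinates, the integral of $(1+|\omega|)^2$ times the Fourier transform is bounded by a polynomial in $|q|$ times
\[
\left(\int_{\mathbb C}(1+|\omega_1|)^{2-9/2}\,d^2\omega_1\right)^3<\infty .
\]
So the joint densities of $(P,\nabla P)$ are $C^2$, with polynomial bounds. We may take $\nu_q$ to be uniform on a ball of polynomial radius that contains all values of $\nabla P$. This proves Theorem 2. In both cases dominated convergence also shows that $\kappa$ is continuous.

\section{Radiation-dominated phase followed by inflation}

\subsection{The retarded phase for a general expansion}

Let the evolution end at a time $t_e\le\infty$, and suppose that
\begin{equation}
\int_{t_i}^{t_e}\frac{dt}{a^3}\left(1+\int_{t_i}^ta\,dt'\right)<\infty . \label{hist}
\end{equation}
This holds for any finite history with continuous positive $a$. It also holds if the history ends in exponential inflation of unlimited duration.

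Equation (\ref{mode}) is equivalent to
\[
f(t)=1+ika_i^2\int_{t_i}^t\frac{dt'}{a^3}-k^2\int_{t_i}^t\frac{dt'}{a^3}\int_{t_i}^{t'}af\,dt'' .
\]
By (\ref{hist}), iteration converges uniformly in $t$ for small $k$. The real part of $f$ is even in $k$ and the imaginary part is odd. Hence
\begin{equation}
\Theta(k)=k\ell+O(k^3),\qquad\ell=a_i^2\int_{t_i}^{t_e}\frac{dt}{a^3} . \label{ell}
\end{equation}

For a radiation era from $t_i$ to $t_f$, followed by inflation at a rate $H$,
\begin{equation}
\ell=\frac1{a_iH_i}\left(1-\frac{a_i}{a_f}\right)+\frac{a_i^2}{3Ha_f^3}\left(1-e^{-3H(t_e-t_f)}\right),
\end{equation}
where $H_i=1/2t_i$. For $a_f\gg a_i$ the first term is the initial comoving Hubble radius, in agreement with ref. \cite{CV13}.

Here $f$ is continued through the transition, whereas ref. \cite{CV16} restarts the auxiliary functions at $t_f$. That prescription also gives a phase of the form $k\ell+O(k^3)$, with a different constant $\ell$.

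\subsection{Robustness of the logarithmic deficit $\xi(k)$}

Combining (\ref{master}), (\ref{law}) and (\ref{ell}) gives our main result. \textit{Under (A1)--(A3), for every expansion history obeying (\ref{hist}),}
\begin{equation}
\boxed{\ \xi(k)=\xi_0+A\,(k\ell)^2\ln\frac1{k\ell}+O(k^2)\qquad(k\to0).\ } \label{main}
\end{equation}
The cosmology enters the displayed terms only through $\ell$. The initial state enters only through $\xi_0$ and $A$.

By (\ref{A}), $A\ge0$ whenever $\rho_0$ decreases along rays from its mean. For an isotropic Gaussian $\rho_0$, we have $A>0$ unless $\kappa$ vanishes identically.

For equal weights with $M\ge36$, $\kappa$ does not vanish identically. At $q=0$, $P$ is the endpoint of a planar random walk whose longest step is shorter than the sum of the others. Some choice of phases therefore closes a polygon that does not lie on a line. There the map from the phases to $P$ is a submersion, so the density of $P$ at zero is positive. Since the joint law of $(P,\nabla P)$ has a continuous density, $\kappa(0)>0$.

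The inverse tangent (\ref{atan}) has slope $c_1/[\pi(1+c_2^2)]\neq0$ at $k=0$. By Theorem 3 the true slope is zero for every equally weighted random-phase ensemble considered in refs. \cite{CV15,CV16}. The generalisation of ref. \cite{VPV19} has $\xi(k)-\xi(0)$ proportional to a free power of $k$ at small $k$. When $A\ne0$, equation (\ref{main}) fixes this power at $2$, with a logarithmic enhancement.

The law also applies to narrow initial distributions. Let $\rho_0$ be a Gaussian centred at the origin. Then $-\frac12q\cdot\nabla\rho_0$ is a probability density that concentrates at the origin as the width shrinks. So, in the cases of Theorem 2,
\[
\xi_0\to0,\qquad A\to\kappa(0)/\langle\Delta^2\rangle .
\]
The coefficient of the logarithm thus has a finite limit, independent of the width. The range of $k$ in which (\ref{main}) is accurate may shrink with the width.

\subsection{Dependence of the coefficients on $M$}

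Take $M=N^2$ and the ground-state distribution $\rho_0=e^{-|q|^2}/\pi$, whose total variance is $1$. For equal weights, the Born mean of $|q|^2$ averages to $N$ over the phases. The square of the Born mean of each $q_i$ averages to $(N-1)/2N^2$. Hence
\begin{equation}
\xi_0=\frac{N^2}{N^3-N+1}.
\end{equation}
This gives $4/7$, $9/25$ and $16/61$ for $M=4$, $9$ and $16$. For comparison, the fits in Table 2 of ref. \cite{CV16} extrapolate at $k=0$ to about $0.63$, $0.11$ and $-0.33$.

As an example with unequal weights, let the state be uniformly distributed on the unit sphere of the same $M$-dimensional space. Multiplying $c$ by an independent smooth random scale changes nothing physical and places us in case (a). In this ensemble
\[
\langle\Delta^2\rangle=N-\frac{N-1}{N^2+1}.
\]
Since (\ref{kappa}) is invariant under rescaling of $c$, we may evaluate it with independent complex Gaussian coefficients. Conditioning on $P=0$ gives
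\begin{equation}
\kappa=\frac12\left[\frac{\sum_n|\nabla h_n|^2}{\sum_nh_n^2}-\frac{\left|\sum_nh_n\nabla h_n\right|^2}{\left(\sum_nh_n^2\right)^2}\right].
\end{equation}
For $M=4$ this is $(1+2q_1^2)^{-2}+(1+2q_2^2)^{-2}$, and (\ref{A}) yields
\[
\xi_0=\frac59,\qquad A=\frac59\sqrt{\frac{\pi e}2}\,\operatorname{erfc}\left(\frac1{\sqrt2}\right)\approx0.364 .
\]

\section{Conclusion}

We have derived the shape of the power deficit at the largest scales. It departs from its frozen value as $k^2\ln(1/k)$, with a coefficient fixed by the nodes of the initial wave functions. The same form holds across the class of initial distributions, weights and expansion histories specified above. At small $k$ it should replace the inverse tangent, whose linear onset is excluded by time reversal.

The result has limits. Equation (\ref{main}) is asymptotic for $k\ell\ll1$. We have not computed the coefficient of $k^2$, which can compete with the logarithm at moderate $k\ell$. We make no claim about $k\ell\gtrsim1$, where (\ref{atan}) may remain a useful interpolation. For exactly equal weights with $M<36$ we have proved only that the slope vanishes. The logarithmic law for those $M$ is proved after an arbitrarily small smoothing of one modulus. Our averages are over the full distribution of phases, and an average over a few sets of phases will in general retain a linear sampling error.

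Finally, like refs. \cite{CV15,CV16}, we have treated a free spectator field and have taken its deficit to carry over to the inflationary spectrum. A derivation of that step, and a comparison of (\ref{main}) with CMB data, remain to be carried out.

\end{document}
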